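\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\MM{\mathcal{M}}
\newcommand\FF{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\iu{\mathrm{i}}
\newcommand\diff[1]{\mathrm{d}#1}
\newcommand\Ind{\mathbf{1}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\title{Sharp stability of the Wiener--Hopf factorisation\\
of Lévy processes and random walks}
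\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that uniqueness of the spatial Wiener--Hopf factorisation is a special
  case of a sharp inequality: for arbitrary subordinators, the product of the
  total variation errors in the two factors is at most the error in the
  factorisation. We also bound each factor separately, and find the optimal
  modulus of continuity under general perturbations. For random walks, the
  half-line can be replaced by any Borel subset of a locally compact group.
\end{abstract}

\section{Introduction}

Consider a non-zero Lévy process $X$, with $\EE e^{\iu zX_t}=e^{-t\psi(z)}$. By a
\emph{subordinator exponent} we mean a function
\begin{equation}\label{e:sub}
  \kappa(z)=q-\iu dz+\int_{(0,\infty)}(1-e^{\iu zx})\,\mu(\diff x),
  \qquad \Im z\ge0,
\end{equation}
which is not identically zero, where $q,d\ge0$ and
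$\int(1\wedge x)\,\mu(\diff x)<\infty$. If local times are suitably normalised,
the exponents $\kappa_\pm$ of the ladder height processes of $X$ give the spatial
Wiener--Hopf factorisation $\psi(z)=\kappa_+(z)\kappa_-(-z)$; see
\cite[Chapter~6]{Kyp}. Döring, Savov, Trottner and Watson \cite[Theorem~1]{DSTW}
proved that, even in the absence of killing, $\psi$ has no other factorisation
into subordinator exponents, apart from those obtained by moving a constant from
one factor to the other.

This paper is about what can be said when the factorisation holds only
approximately, or only as an inequality. Let $\kappa_\pm$ and $\kappa'_\pm$ be
\emph{any} four subordinator exponents, and put
\begin{equation}\label{e:products}
  \psi(z)=\kappa_+(z)\kappa_-(-z),\qquad
  \psi'(z)=\kappa'_+(z)\kappa'_-(-z),\qquad z\in\RR.
\end{equation}
Unless we say so, neither product is assumed to be the exponent of a Lévy process.
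We measure errors in total variation: if $f(z)=\int e^{\iu zx}\,\nu(\diff x)$ on
$\RR$ for a finite signed measure $\nu$, then
\[
  \norm f=\norm\nu=\sup\{\abs{\nu(E)}:E\text{ Borel}\},
\]
and otherwise $\norm f=\infty$. For instance, if two unkilled Lévy processes differ
only in a compound Poisson component, then the distance between their exponents is
the total variation distance between their Lévy measures. Our main result is as
follows.

\begin{theorem}\label{t:main}
  Suppose that $\epsilon=\norm{\psi-\psi'}$ is finite. Then there is a constant
  $c>0$ such that the differences $\Delta_+=\kappa_+-c\kappa'_+$ and
  $\Delta_-=\kappa_--c^{-1}\kappa'_-$ have finite norm and satisfy the following.
  \begin{enumerate}
    \item\label{i:prod} $\norm{\Delta_+}\,\norm{\Delta_-}\le\epsilon$.
    \item\label{i:sep}
      $\norm{\Delta_\pm}\le\kappa_\pm(\iu\lambda)+\epsilon/\kappa_\mp(\iu\lambda)$
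      for every $\lambda>0$.
    \item\label{i:comp} If $\psi-\psi'$ is a positive definite function, then so are
      $\Delta_+$ and $\Delta_-$.
  \end{enumerate}
\end{theorem}

When $\epsilon=0$, part \ref{i:prod} forces one of $\Delta_\pm$ to vanish. The other
then vanishes too, since the real zeros of a subordinator exponent are isolated.
This recovers the theorem of \cite{DSTW}, without the hypothesis that $\psi$ belongs
to a Lévy process. Part \ref{i:comp} is a one-sided form of uniqueness: the
factorisation preserves the positive definite order.

Equality is attained in \ref{i:prod} at every oscillating Lévy process and for every
$\epsilon>0$. Indeed, let $\kappa'_\pm$ be the factors of $\psi'=\psi+\epsilon$, the
exponent of the killed process. Since $\kappa_\pm(0)=0$, we have
\begin{equation}\label{e:sharp}
  \norm{\Delta_+}\,\norm{\Delta_-}\ge\abs{\Delta_+(0)\Delta_-(0)}=\epsilon
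  \qquad\text{for every }c>0.
\end{equation}
In \ref{i:sep}, neither term can be multiplied by a constant less than one. For the
first term, take $\kappa_+=1$, $\kappa'_+=-\iu z/(\epsilon-\iu z)$ and
$\kappa_-=\kappa'_-=-\iu z$. Then $\norm{\psi-\psi'}=\epsilon$, necessarily $c=1$,
and $\norm{\Delta_+}=1$; now let $\lambda\to\infty$. For the second term, take
$\kappa_+=-\iu z$, $\kappa'_+=\epsilon-\iu z$ and $\kappa_-=\kappa'_-=1$, and let
$\lambda\to0$.

In the language of Vigon \cite{Vig}, two subordinators are \emph{friends} if their
product \eqref{e:products} is a Lévy exponent, and \cite[Corollary~2]{DSTW}
identifies friends with ladder height processes. Part \ref{i:sep} immediately
extends this to subordinators which are only nearly friends.

\begin{corollary}\label{c:ladder}
  Let $\kappa_\pm$ be the ladder height exponents of a Lévy process with exponent
  $\psi$, and let $\kappa'_\pm$ be subordinator exponents such that
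  $\norm{\psi-\psi'}\le\kappa_+(\iu\lambda)\kappa_-(\iu\lambda)$ for some
  $\lambda>0$. Then, for some $c>0$,
  \[
    \norm{\kappa_+-c\kappa'_+}\le2\kappa_+(\iu\lambda)
    \quad\text{and}\quad
    \norm{\kappa_--c^{-1}\kappa'_-}\le2\kappa_-(\iu\lambda).
  \]
\end{corollary}

For every oscillating process, \eqref{e:sharp} shows that these bounds have the right
order: if one of them is kept, the constant $2$ in the other cannot be lowered below
$1/2$. For a strictly stable process with
$\kappa_+(\iu\lambda)=\lambda^{\alpha\rho}$ and
$\kappa_-(\iu\lambda)=\lambda^{\alpha(1-\rho)}$, an error $\epsilon$ in the
factorisation gives errors of at most $2\epsilon^\rho$ and $2\epsilon^{1-\rho}$ in
the factors.

Some perturbations, such as a change of drift or of Gaussian coefficient, have
infinite norm and are not covered by Theorem~\ref{t:main}. However,
$\abs{\psi(z)-\psi'(z)}/(1+z^2)$ is always bounded, and we can also determine the
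optimal modulus of continuity for this weaker distance.

\begin{theorem}\label{t:weak}
  Suppose that $\psi$ is the exponent of a possibly killed Lévy process. Put
  $M=\min\{\kappa_+(\iu)\kappa_-(\iu),\kappa'_+(\iu)\kappa'_-(\iu)\}$ and
  $c=\kappa_+(\iu)/\kappa'_+(\iu)$. If $0<\epsilon\le1/2$ and
  \[
    \abs{\psi(z)-\psi'(z)}\le\epsilon M(1+z^2),\qquad z\in\RR,
  \]
  then, for every compact set $\Gamma\subset\{\Im z>0\}$,
  \begin{equation}\label{e:weak}
    \Bigl\lvert\log\frac{\kappa_+(z)}{c\kappa'_+(z)}\Bigr\rvert
    +\Bigl\lvert\log\frac{c\kappa_-(z)}{\kappa'_-(z)}\Bigr\rvert
    \le C_\Gamma\sqrt\epsilon\,\log\frac1\epsilon,\qquad z\in\Gamma,
  \end{equation}
  where $C_\Gamma$ depends only on $\Gamma$. The order
  $\sqrt\epsilon\log(1/\epsilon)$ cannot be improved, even if $\Gamma=\{\iu\}$,
  $\psi'$ is a Lévy exponent and $c$ may be chosen freely.
\end{theorem}

Let us compare these results with earlier work. Uniqueness for killed processes is
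classical, and its history is described in \cite{DSTW}. Uniqueness results for Markov
additive processes can be found in \cite[\S5]{DTW}. These concern exact
factorisations. For random walks, continuity theorems for the factors and for related
operators, and estimates of rates of convergence, appear in the work of Borovkov
\cite{Bor} and Lotov \cite{Lot}. Chaumont and Doney \cite{CD} proved weak convergence
of ladder processes when random walks converge to a Lévy process. Quantitative
continuity of the spectral factorisation of positive functions is studied in
\cite{ESS}. We know of no earlier estimate for ladder height processes which applies
to all Lévy processes and has optimal constants.

From \cite{Vig} and \cite{DSTW} we take the idea of regarding the factors as
distributions on opposite half-lines. From \cite{DSTW} we also take the device of
convolving with potential measures to obtain a distribution supported at the origin.
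What we add is that the linearised factorisation problem has a \emph{positive}
solution operator. This operator is a continuous-time analogue of the resolvent of
Kemperman's oscillating random walk \cite{Kem}. Our argument needs no renewal theorem
and does not distinguish lattice from non-lattice processes. Theorem~\ref{t:weak} has
an independent proof, based on the classical integral representation of the
logarithms of the factors, as in \cite{BD}.

For random walks, it turns out that the order structure of $\RR$ is irrelevant. Let
$G$ be a locally compact second countable Hausdorff group, $\delta$ the unit mass at
its identity, and $S\subset G$ any Borel set. We call $(a,b)$ an \emph{$S$-pair} if
$a$ and $b$ are subprobability measures carried by $S$ and $G\setminus S$,
respectively.

\begin{theorem}\label{t:rw}
  Any two $S$-pairs satisfy
  \begin{equation}\label{e:rw}
    \norm{a-a'}\,\norm{b-b'}
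    \le\norm{(\delta-b)*(\delta-a)-(\delta-b')*(\delta-a')}.
  \end{equation}
  For every subprobability measure $\mu$ on $G$, there is an $S$-pair with
  $\delta-\mu=(\delta-b)*(\delta-a)$. This pair is unique, provided that no compact
  subgroup of $G$ has $\mu$-measure one.
\end{theorem}

The uniqueness statement for $G=\RR$ and $S=(0,\infty)$ is \cite[Theorem~3]{DSTW}; a
related uniqueness theorem, proved by comparison with a minimal solution, is in
Feller \cite[\S XII.3]{Fel}. The recursion we use for existence is the version for
measures of the construction of bisections of free monoids, which goes back to
Schützenberger; see \cite[Chapter~5]{Loth}, and compare the dual stopping times of
\cite{GS}.

Arbitrary sets cannot be allowed in Theorem~\ref{t:main}. In the two factorisations
\[
  z^2=(1-\iu z)\Bigl(\iu z+1-\frac1{1-\iu z}\Bigr)
     =\Bigl(-\iu z+1-\frac1{1+\iu z}\Bigr)(1+\iu z),
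\]
all four factors are exponents of possibly killed Lévy processes. The first factors
have unit drift and no positive jumps, and the second factors have drift $-1$ and no
negative jumps, yet corresponding factors are not proportional.

\section{Proofs}

We first fix our notation. Let $\MM$ be the space of finite real signed measures on
$\RR$. For $\nu\in\MM$, we write $\nu=\nu^+-\nu^-$ for the Jordan decomposition and
$\abs\nu=\nu^+(\RR)+\nu^-(\RR)$, so that
$\norm\nu=\max\{\abs{\nu^+},\abs{\nu^-}\}$. We denote by $D$ the distributional
derivative, by $\delta_x$ the unit mass at $x$, with $\delta=\delta_0$, and by $\FF$
the Fourier transform, $\FF\nu(z)=\int e^{\iu zx}\,\nu(\diff x)$. Finite sums
$\sum_kD^k\nu_k$ with $\nu_k\in\MM$ form a commutative algebra under convolution, and
$\FF$ is an injective homomorphism from this algebra to the continuous functions.

To an exponent \eqref{e:sub} we attach the distribution
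\begin{equation}\label{e:chi}
  K=D\chi,\qquad\text{where }
  \chi=d\,\delta+\bigl(q+\mu(x,\infty)\bigr)\Ind_{\{x>0\}}\,\diff x.
\end{equation}
We call $K$ an \emph{ascending symbol}. It satisfies $\FF K=\kappa$, is supported in
$[0,\infty)$, and equals $-\mu$ away from the origin. Splitting $\chi$ at $x=1$ shows
that $K\in\MM+D\MM$. We call $K$ \emph{compound Poisson} if $d=0$ and $\mu$ is finite
(possibly zero). This holds if and only if $\kappa$ is bounded on $\RR$
\cite[Corollary~I.3]{Ber}, and hence if and only if $K\in\MM$. If $H$ is the
associated subordinator and $\zeta$ its lifetime, then the potential measure
$U_K=\int_0^\infty\PP(H_t\in\cdot\,,t<\zeta)\,\diff t$ has Laplace transform
$1/\kappa(\iu\lambda)$. When $q>0$, it has mass $1/q$ and $U_K*K=\delta$.

A \emph{descending symbol} is the reflection of an ascending one. We reflect its
measures $\mu$, $\chi$ and $U_K$ too, so that in this case $K=-D\chi$. Let $K_+,K'_+$
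be the ascending symbols of $\kappa_+,\kappa'_+$, and $K_-,K'_-$ the descending
symbols of $\kappa_-,\kappa'_-$. Their characteristics carry the same subscripts and
primes. The hypothesis of Theorem~\ref{t:main} then reads
\begin{equation}\label{e:xi}
  \xi:=K_+*K_--K'_+*K'_-\in\MM .
\end{equation}

The plan is as follows. Equation \eqref{e:xi} can be rearranged in several ways into
the form $\alpha*B+\beta*A=\sigma$, where $A$ and $B$ are symbols and the unknowns
$\alpha$ and $\beta$ live on opposite half-lines. Lemma~\ref{l:linear} solves this
equation by positive kernels. A contraction argument based on these kernels shows, in
Lemma~\ref{l:finite}, that the singularities of the symbols at the origin cancel for
the right value of $c$. Finally, we take for $A$ and $B$ the common parts of the two
ascending and the two descending subordinators, and the inequalities follow from
positivity.

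\begin{lemma}\label{l:linear}
  Let $A$ be an ascending and $B$ a descending symbol, with killing rates
  $q_A,q_B>0$.
  \begin{enumerate}
    \item\label{i:solve}
      There are linear maps $R_\pm\colon\MM\to\MM$, given by positive kernels, such
      that $R_+\sigma$ is carried by $[0,\infty)$, $R_-\sigma$ is carried by
      $(-\infty,0]$, and
      \begin{gather}
        R_+\sigma*U_A=\Ind_{(0,\infty)}(\sigma*U_A*U_B),\qquad
        R_-\sigma*U_B=\Ind_{(-\infty,0]}(\sigma*U_A*U_B),\label{e:RU}\\
        R_+\sigma*B+R_-\sigma*A=\sigma.\label{e:R}
      \end{gather}
      In particular,
      \begin{equation}\label{e:mass}
        q_B\abs{R_+\sigma}+q_A\abs{R_-\sigma}=\abs\sigma\qquad\text{if }\sigma\ge0.
      \end{equation}
    \item\label{i:kernel}
      Let $\alpha,\beta\in\MM+D\MM$ be supported in $[0,\infty)$ and $(-\infty,0]$
      respectively, with $\alpha*B+\beta*A=0$. Assume either that
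      $\alpha,\beta\in\MM$, or that $A$ and $B$ are not both compound Poisson. Then
      $\alpha=rA$ and $\beta=-rB$ for some $r\in\RR$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{i:solve} Let $H$ be the subordinator with symbol $A$. For $y\in\RR$, put
  $T=\inf\{t\ge0:y+H_t>0\}$ and $N_+(y,\cdot)=\PP(y+H_T\in\cdot\,,T<\zeta)$, which is
  a measure on $[0,\infty)$. Before $\zeta$, we have $y+H_t\le0$ for $t<T$ and
  $y+H_t>0$ for $t>T$. The strong Markov property therefore gives
  \[
    N_+(y,\cdot)*U_A=\Ind_{(0,\infty)}(\delta_y*U_A).
  \]
  Define $N_-$ in the same way, using the entrance into $(-\infty,0]$ of the
  decreasing process with symbol $B$. Then
  \[
    R_+\sigma=\int(\sigma*U_B)(\diff y)\,N_+(y,\cdot),\qquad
    R_-\sigma=\int(\sigma*U_A)(\diff y)\,N_-(y,\cdot)
  \]
  satisfy \eqref{e:RU}. Adding the two identities in \eqref{e:RU} and convolving with
  $A*B$ gives \eqref{e:R}. The Fourier transform of \eqref{e:R} at zero is
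  \eqref{e:mass}.

  \ref{i:kernel} Convolving with $U_A*U_B$ gives $\alpha*U_A=-\beta*U_B$. The two
  sides are supported in opposite half-lines, hence in $\{0\}$, so their Fourier
  transform is a polynomial $r$. Thus $\FF\alpha=r\,\FF A$ and $\FF\beta=-r\,\FF B$.
  If $\alpha\in\MM$, then $r$ is bounded, because $\abs{\FF A(z)}\ge q_A$. If $\FF A$
  or $\FF B$ is unbounded, then $r(z)/z\to0$ along a sequence with $\abs z\to\infty$,
  because $\FF\alpha$ and $\FF\beta$ grow at most linearly. In both cases $r$ is
  constant, and its value $\FF\alpha(0)/q_A$ is real.
\end{proof}

The next lemma is where the main difficulty for processes of infinite activity lies.

\begin{lemma}\label{l:finite}
  If \eqref{e:xi} holds, then there is $c>0$ such that
  \begin{equation}\label{e:finite}
    K_+-cK'_+\in\MM\qquad\text{and}\qquad cK_--K'_-\in\MM.
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{Step 1: degenerate cases.}
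  Suppose that $K_-$ and $K'_+$ are both compound Poisson, so that
  $K_-=\Lambda\delta-\mu_-$ and $K'_+=\Lambda'\delta-\mu'_+$ with
  $\Lambda,\Lambda'>0$. We claim that $K_+$ and $K'_-$ are compound Poisson too. By
  \eqref{e:chi}, $\xi=DE$, where
  \[
    E=\Lambda\chi_++\Lambda'\chi'_--\mu_-*\chi_+-\mu'_+*\chi'_-.
  \]
  Since $\xi\in\MM$, the measure $E$ has a bounded density. Put
  $\chi=\chi_++\chi'_-$ and $w(h)=\chi[-h,h]$. If the claim fails, then
  $w(h)/h\to\infty$ as $h\downarrow0$. The density in \eqref{e:chi} is monotone, so
  $\chi[y-h,y+h]\le2w(h)$ for all $y$, and $\chi[y-h,y+h]=O(h)$ for each $y\ne0$. As
  $\mu_-$ and $\mu'_+$ are finite and have no atom at zero, dominated convergence
  gives $(\mu_-*\chi_++\mu'_+*\chi'_-)[-h,h]=o(w(h))$. Hence
  $E[-h,h]\ge(\Lambda\wedge\Lambda'-o(1))w(h)$, which contradicts $E[-h,h]=O(h)$.

  This proves the claim, and in this case \eqref{e:finite} holds for every $c$. The
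  same argument applies with primed and unprimed symbols exchanged. We may therefore
  assume that
  \begin{equation}\label{e:nondeg}
    \text{each of $\{K'_+,K_-\}$ and $\{K_+,K'_-\}$ contains a symbol which is not
    compound Poisson.}
  \end{equation}
  It now suffices to prove \eqref{e:finite} for some real $c$. Indeed, if $c\le0$,
  then the symbols $K_++\abs cK'_+$ and $K'_-+\abs cK_-$ lie in $\MM$, so $K_+$ and
  $K'_-$ are compound Poisson, contrary to \eqref{e:nondeg}.

  Suppose next that $K'_+=d'_+D\delta$ and $K_-=-d_-D\delta$ are both pure drifts.
  Then $\xi=-D(d_-K_++d'_+K'_-)$, so $d_-K_++d'_+K'_-$ is a bounded function. Looking
  away from the origin, we see that $\mu_+$ and $\mu'_-$ have bounded densities and
  are therefore finite. The coefficient of $D\delta$ must then vanish, that is,
  $d_-d_+=d'_+d'_-$. Thus \eqref{e:finite} holds with $c=d_+/d'_+$. From now on we
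  exclude this case as well.

  \smallskip
  \emph{Step 2: a contraction.}
  Let $R_\pm$ be given by Lemma~\ref{l:linear} for $A=K'_++\delta$ and
  $B=K_-+\delta$, and put $P=R_++R_-$. Since $q_A,q_B\ge1$, \eqref{e:mass} gives
  $\abs{P\sigma}\le\abs\sigma$ for all $\sigma\in\MM$. We claim that there are
  $\eta>0$ and $\rho<1$ such that, with $I=[-\eta,\eta]$,
  \begin{equation}\label{e:contr}
    (P\delta_x)(I)\le\rho,\qquad x\in I.
  \end{equation}
  If not, there are $x_n\to0$ with $(P\delta_{x_n})[-1/n,1/n]\to1$. Along a
  subsequence, $R_+\delta_{x_n}\to s\delta$ and $R_-\delta_{x_n}\to(1-s)\delta$
  weakly, for some $s\in[0,1]$. Passing to the limit in the Fourier transform of
  \eqref{e:R} yields
  \[
    s\,\kappa_-(-z)+(1-s)\,\kappa'_+(z)=0,\qquad z\in\RR.
  \]
  Neither exponent is identically zero, so $0<s<1$. Both have non-negative real part,
  so both real parts vanish identically. This makes $K'_+$ and $K_-$ pure drifts,
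  which we have excluded.

  \smallskip
  \emph{Step 3: iteration.}
  Fix a smooth function $\theta$ with $0\le\theta\le\Ind_I$ and $\theta=1$ near zero.
  Put $V=K_+-K'_-$ and $W=K'_+-K_-$. Then $(1-\theta)V$ and $(1-\theta)W$ belong to
  $\MM$. On the other hand, $\theta W\notin\MM$. For otherwise $W\in\MM$, so $\mu'_+$
  and $\mu_-$, which live on disjoint sets, are finite; then
  $(d'_++d_-)D\delta\in\MM$, and this contradicts \eqref{e:nondeg}.

  Call a triple $(p,\sigma,m)$ \emph{admissible} if $p\in\RR$, the measures
  $\sigma,m\in\MM$ are carried by $I$, and
  \begin{equation}\label{e:adm}
    \theta(V-pW)=\sigma+Dm.
  \end{equation}
  There is an admissible triple with $p=0$, because $V\in\MM+D\MM$ and
  $\theta\,D\nu=D(\theta\nu)-(D\theta)\nu$. Our aim is to find one with $m=0$.

  Given an admissible triple, put $\tau=\xi+(1-\theta)(V-pW)\in\MM$. Expanding the
  products, we find
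  \[
    (K_+-pK'_+)*B+(pK_--K'_-)*A=\xi+V-pW=\tau+\sigma+Dm.
  \]
  By \eqref{e:R}, the pair $R_\pm(\tau+\sigma)+DR_\pm m$ solves the same linear
  equation. By Lemma~\ref{l:linear}\ref{i:kernel} and \eqref{e:nondeg}, there is
  therefore $r\in\RR$ such that
  \begin{equation}\label{e:rep}
    \begin{split}
      K_+-pK'_+&=R_+(\tau+\sigma)+DR_+m+r(K'_++\delta),\\
      pK_--K'_-&=R_-(\tau+\sigma)+DR_-m-r(K_-+\delta).
    \end{split}
  \end{equation}
  Adding these equations and multiplying by $\theta$, we obtain a new admissible
  triple:
  \[
    \tilde p=p+r,\qquad
    \tilde\sigma=\theta P(\tau+\sigma)-(D\theta)Pm,\qquad
    \tilde m=\theta Pm.
  \]
  By \eqref{e:contr}, there is a constant $C>0$, independent of the triple, such that
  \begin{equation}\label{e:iter}
    \abs{\tilde m}\le\rho\abs m,\qquad
    \abs{\tilde\sigma}\le\rho\abs\sigma+C(1+\abs p+\abs m).
  \end{equation}

  It remains to control $p$. Since $\theta W\notin\MM$, there is a real
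  $f\in C_c^\infty(\RR)$ with $\langle\theta W,f\rangle=1$ and
  $\sup\abs f\le(1-\rho)/(2C)$. Testing \eqref{e:adm} against $f$ gives
  \begin{equation}\label{e:p}
    \abs p\le\abs{\langle\theta V,f\rangle}+\frac{1-\rho}{2C}\abs\sigma
      +\abs m\sup\abs{Df}.
  \end{equation}
  Inserting this in \eqref{e:iter}, we obtain
  $\abs{\tilde\sigma}\le\frac{1+\rho}2\abs\sigma+C'(1+\abs m)$, where $C'$ is again
  independent of the triple.

  Repeating the construction thus produces admissible triples $(p_n,\sigma_n,m_n)$
  for which $\abs{m_n}\to0$ and $\abs{\sigma_n}$ is bounded. By \eqref{e:p}, the
  sequence $p_n$ has a finite limit point $p$. For every $g\in C_c^\infty(\RR)$,
  \eqref{e:adm} then gives
  $\abs{\langle\theta(V-pW),g\rangle}\le\sup_n\abs{\sigma_n}\,\sup\abs g$. Hence
  $\sigma=\theta(V-pW)$ belongs to $\MM$, and $(p,\sigma,0)$ is admissible. For this
  triple, \eqref{e:rep} shows that \eqref{e:finite} holds with $c=p+r$.
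\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Take $c$ from Lemma~\ref{l:finite}. If all four symbols are compound Poisson, any
  $c$ satisfies \eqref{e:finite}, and we choose $c=K_+(\{0\})/K'_+(\{0\})$. Replacing
  $K'_\pm$ by $c^{\pm1}K'_\pm$, which leaves $\xi$ unchanged, we may assume $c=1$.
  Then
  \[
    \alpha=K_+-K'_+\qquad\text{and}\qquad\beta=K_--K'_-
  \]
  are finite measures, with $\norm\alpha=\norm{\Delta_+}$ and
  $\norm\beta=\norm{\Delta_-}$. Since $\alpha(\RR)=q_+-q'_+$ and
  $\beta(\RR)=q_--q'_-$, we can define
  \[
    Q_+=q_++\abs{\alpha^-}=q'_++\abs{\alpha^+},\qquad
    Q_-=q_-+\abs{\beta^-}=q'_-+\abs{\beta^+}.
  \]
  Note that $\norm\alpha\le Q_+$ and $\norm\beta\le Q_-$.

  Let $s,t\ge0$ be such that $Q_++s>0$ and $Q_-+t>0$. Put
  \[
    \alpha_1=\alpha^++s\delta,\quad\alpha_2=\alpha^-+s\delta,\quad
    \beta_1=\beta^++t\delta,\quad\beta_2=\beta^-+t\delta,
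  \]
  and define
  \[
    A=K_++\alpha_2=K'_++\alpha_1,\qquad B=K_-+\beta_2=K'_-+\beta_1.
  \]
  On $(0,\infty)$ we have $\alpha=\mu'_+-\mu_+$. Hence $A$ is the ascending symbol
  with drift $d_+$, Lévy measure $\mu_+\wedge\mu'_+$ and killing rate $Q_++s$.
  Likewise, $B$ is a descending symbol with killing rate $Q_-+t$. Expanding
  $\xi=(A-\alpha_2)*(B-\beta_2)-(A-\alpha_1)*(B-\beta_1)$ gives
  \[
    \alpha*B+\beta*A=\sigma,\qquad\text{where }
    \sigma=\xi+\alpha_1*\beta_1-\alpha_2*\beta_2.
  \]

  Let $R_\pm$ be the maps of Lemma~\ref{l:linear} for this pair $A,B$. By that lemma,
  $\alpha=R_+\sigma+rA$ and $\beta=R_-\sigma-rB$ for some $r$. If $A$ or $B$ is not
  in $\MM$, then $r=0$. Otherwise all four symbols are compound Poisson, and
  $\alpha(\{0\})=0$ by our choice of $c$. In the identity
  $\alpha*U_A=R_+\sigma*U_A+r\delta$, the left-hand side then has no atom at zero,
  and by \eqref{e:RU} neither has $R_+\sigma*U_A$. So again $r=0$. Since $R_\pm$ are
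  positive, we conclude that
  \begin{equation}\label{e:key}
    \alpha^-\le R_+\tau\quad\text{and}\quad\beta^-\le R_-\tau,
    \qquad\text{where }\tau=\xi^-+\alpha_2*\beta_2.
  \end{equation}
  All three assertions will be deduced from \eqref{e:key}.

  \smallskip
  \emph{Part \ref{i:prod}.} By \eqref{e:key} and \eqref{e:mass},
  \[
    (Q_-+t)\abs{\alpha^-}+(Q_++s)\abs{\beta^-}
    \le\abs{\xi^-}+(\abs{\alpha^-}+s)(\abs{\beta^-}+t).
  \]
  Let $s,t\downarrow0$, and substitute $\abs{\alpha^-}=Q_+-q_+$ and
  $\abs{\beta^-}=Q_--q_-$. The result is
  \begin{equation}\label{e:QQ}
    Q_+Q_-\le q_+q_-+\abs{\xi^-}.
  \end{equation}
  Since $Q_-\ge q_-$, it follows that
  $\abs{\alpha^-}Q_-=Q_+Q_--q_+Q_-\le\abs{\xi^-}$. Exchanging primed and unprimed
  symbols gives $\abs{\alpha^+}Q_-\le\abs{\xi^+}$. Therefore
  $\norm\alpha\norm\beta\le\norm\alpha Q_-\le\norm\xi=\epsilon$.

  \smallskip
  \emph{Parts \ref{i:sep} and \ref{i:comp}.} We treat $\alpha$; the deduction for
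  $\beta$ from \eqref{e:key} is its mirror image. If $Q_+=0$, then $\alpha=0$ and
  there is nothing to prove. Otherwise take $s=0$ and $t=1$, and introduce the finite
  positive measures $Y=\alpha^-*U_A$ on $[0,\infty)$ and $\gamma=\beta_2*U_B$ on
  $(-\infty,0]$. By \eqref{e:key} and \eqref{e:RU},
  \[
    Y\le\tau*U_A*U_B=\xi^-*U_A*U_B+Y*\gamma,
  \]
  and by induction
  \begin{equation}\label{e:Y}
    Y\le\xi^-*U_A*\sum_{k=0}^{n-1}U_B*\gamma^{*k}+Y*\gamma^{*n},\qquad n\ge1.
  \end{equation}
  For $\lambda>0$ and a measure $\nu$ on $(-\infty,0]$, write
  $\LL\nu=\int e^{\lambda x}\,\nu(\diff x)$. Since $B=K_-+\beta_2$, we have
  \[
    \LL U_B=\frac1{\kappa_-(\iu\lambda)+\LL\beta_2},\qquad
    \LL\gamma=\frac{\LL\beta_2}{\kappa_-(\iu\lambda)+\LL\beta_2}<1,\qquad
    \abs\gamma=\frac{\abs{\beta_2}}{q_-+\abs{\beta_2}}\le1.
  \]
  Hence $\sum_{k\ge0}U_B*\gamma^{*k}$ has transform $1/\kappa_-(\iu\lambda)$, and so
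  it equals $U_-:=U_{K_-}$. Moreover,
  $\gamma^{*n}[-x,0]\le\min\{1,e^{\lambda x}(\LL\gamma)^n\}$ for $x\ge0$, so
  $(Y*\gamma^{*n})[0,\infty)\to0$ by dominated convergence. Letting $n\to\infty$ in
  \eqref{e:Y} on $[0,\infty)$, we arrive at
  \begin{equation}\label{e:Y2}
    Y\le\xi^-*U_A*U_-.
  \end{equation}

  If $\psi-\psi'$ is positive definite, then $\xi^-=0$ by Bochner's theorem. Then
  $Y=0$, so $\alpha^-=0$ and $\Delta_+$ is positive definite. This proves
  \ref{i:comp}.

  In general, the strong Markov property shows that $U_-(J)\le U_-[-x,0]$ for every
  closed interval $J$ of length $x$. As $\abs{U_A}=1/Q_+$, \eqref{e:Y2} gives
  $Y[0,x]\le\epsilon\,U_-[-x,0]/Q_+$. Integrating against
  $\lambda e^{-\lambda x}\,\diff x$, we obtain
  \[
    \int e^{-\lambda x}\,Y(\diff x)\le\frac{\epsilon}{Q_+\kappa_-(\iu\lambda)}.
  \]
  On the other hand, the Laplace exponent of $A$ at $\lambda$ is
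  $\Phi=\kappa_+(\iu\lambda)+\int e^{-\lambda x}\,\alpha^-(\diff x)$, and it is at
  least the killing rate $Q_+$. Thus
  \[
    \int e^{-\lambda x}\,Y(\diff x)=\frac{\Phi-\kappa_+(\iu\lambda)}{\Phi}
    \ge1-\frac{\kappa_+(\iu\lambda)}{Q_+}.
  \]
  The last two displays give
  $\norm\alpha\le Q_+\le\kappa_+(\iu\lambda)+\epsilon/\kappa_-(\iu\lambda)$, which is
  \ref{i:sep}.
\end{proof}

For general perturbations we work with the logarithms of the factors. The obstacle
pointed out in \cite{DSTW} is that an exponent may come arbitrarily close to zero far
out on the real line. We get round it by showing that this happens only on a small
part of each unit interval.

\begin{proof}[Proof of Theorem~\ref{t:weak}]
  In this proof, $C$ denotes absolute constants. Every subordinator exponent
  satisfies
  \begin{equation}\label{e:re}
    \Re\kappa(x+\iu y)\ge\kappa(\iu y)>0,\qquad x\in\RR,\ y>0.
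  \end{equation}
  Using principal logarithms, put $\ell_\pm=\log\kappa_\pm-\log\kappa'_\pm$. These
  functions are holomorphic in the open upper half-plane and have bounded imaginary
  parts. When transferred to the unit disc they therefore belong to the Hardy space
  $H^2$, so they are the Poisson integrals of their boundary values. Writing
  $\ell(u)=\ell_+(u)+\overline{\ell_-(u)}$ for real $u$ outside the discrete set of
  zeros of $\psi\psi'$, we have
  \begin{equation}\label{e:poisson}
    \ell_+(z)+\overline{\ell_-(z)}
    =\frac1\pi\int_\RR\frac{\Im z}{\abs{u-z}^2}\,\ell(u)\,\diff u,\qquad\Im z>0.
  \end{equation}
  Let $L=\int\abs{\ell(u)}(1+u^2)^{-1}\,\diff u$. Taking $z=\iu$ gives
  $\abs{\ell_+(\iu)+\ell_-(\iu)}\le L/\pi$. Differentiating \eqref{e:poisson} with
  respect to $z$ and $\bar z$ shows that the derivatives of $\ell_+$ and $\ell_-$ at
  $z$ have modulus at most $(2\pi)^{-1}\int\abs{\ell(u)}\abs{u-z}^{-2}\,\diff u$. The
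  left-hand side of \eqref{e:weak} equals
  $\abs{\ell_+(z)-\ell_+(\iu)}+\abs{\ell_-(z)+\ell_+(\iu)}$. Integrating the
  derivatives along the segment from $\iu$ to $z$, we see that it is at most $L$
  times a constant depending on $\Gamma$. It remains to estimate $L$.

  As $\kappa(-u)=\overline{\kappa(u)}$, we have $e^\ell=\psi/\psi'$. Both
  $\arg\kappa_+-\arg\kappa_-$ and $\arg\kappa'_+-\arg\kappa'_-$ lie in $[-\pi,\pi]$.
  The former is an argument of $\psi$, and $\Re\psi\ge0$, so it even lies in
  $[-\pi/2,\pi/2]$. Hence $\abs{\Im\ell}\le3\pi/2$. In the strip
  $\abs{\Im w}\le3\pi/2$, the continuous function
  $\log(1+\abs{e^w-1})+\log(1+\abs{e^{-w}-1})$ vanishes only at $w=0$, and it is
  comparable to $\abs w$ both near zero and near infinity. Consequently,
  \begin{equation}\label{e:ell}
    \abs\ell\le C\log\Bigl(1+\frac{\abs{\psi-\psi'}}{\abs\psi}\Bigr)
      +C\log\Bigl(1+\frac{\abs{\psi-\psi'}}{\abs{\psi'}}\Bigr).
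  \end{equation}

  Fix $s>0$ and $k\in\ZZ$, and put $w_\pm(z)=s\kappa_\pm(\iu)/\kappa_\pm(z)$. By
  \eqref{e:re}, the function $\log\abs{(1+w_+)(1+w_-)}$ is non-negative and harmonic
  in the upper half-plane, and its value at $k+\iu$ is at most $2\log(1+s)$. Such a
  function dominates the Poisson integral of its boundary values, and the Poisson
  kernel at $k+\iu$ is at least $1/(2\pi)$ on $[k,k+1]$. Since $\Re w_\pm\ge0$, we
  also have $\abs{1+w_\pm}^2\ge1+\abs{w_\pm}^2$, whence
  $\abs{(1+w_+)(1+w_-)}\ge1+\abs{w_+w_-}$. It follows that
  \[
    \int_k^{k+1}\log\Bigl(1+\frac{s^2M}{\abs{\psi(u)}}\Bigr)\diff u
    \le4\pi\log(1+s),
  \]
  and the same holds for $\psi'$. With $s=\sqrt\epsilon\,(2+\abs k)$, our hypothesis
  gives $\abs{\psi-\psi'}\le s^2M$ on $[k,k+1]$. Hence, by \eqref{e:ell},
  \[
    L\le C\sum_{k\in\ZZ}\frac{\log\bigl(1+\sqrt\epsilon\,(2+\abs k)\bigr)}{1+k^2}
    \le C\sqrt\epsilon\,\log\frac1\epsilon,
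  \]
  where the last bound follows on splitting the sum at $\abs k=\epsilon^{-1/2}$. This
  proves \eqref{e:weak}.

  For optimality, let $\kappa_\pm(z)=(1-e^{\iu z})/(1-e^{-1})$, so that
  $\psi(u)=2(1-\cos u)/(1-e^{-1})^2$ is the exponent of a continuous-time simple
  random walk. Add an independent Brownian motion, so that
  $\psi'(u)=\psi(u)+\epsilon u^2$, and let $\kappa'_\pm$ be the ladder height
  exponents. The real part of \eqref{e:poisson} at $z=\iu$ reads
  \[
    \log\frac{\kappa'_+(\iu)\kappa'_-(\iu)}{\kappa_+(\iu)\kappa_-(\iu)}
    =\frac1\pi\int_\RR\log\Bigl(1+\frac{\epsilon u^2}{\psi(u)}\Bigr)
      \frac{\diff u}{1+u^2}.
  \]
  This quantity is positive, so $M=1$ and the hypothesis holds. For any $c>0$, it is
  a lower bound for the left-hand side of \eqref{e:weak} at $z=\iu$. On the disjoint
  intervals $\abs{u-2\pi k}\le k\sqrt\epsilon$, where $1\le k\le\epsilon^{-1/2}$, we
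  have $\psi(u)\le3\epsilon k^2\le\epsilon u^2$. The $k$th interval therefore
  contributes at least $\sqrt\epsilon/(Ck)$, and the total is at least
  $\sqrt\epsilon\log(1/\epsilon)/(2C)$.
\end{proof}

For random walks there are no singularities to cancel, and \eqref{e:QQ} can be
obtained directly. This is why the half-line is not needed.

\begin{proof}[Proof of Theorem~\ref{t:rw}]
  Put $\alpha=a'-a$ and $\beta=b'-b$. The measure on the right of \eqref{e:rw} is
  \[
    \xi=\alpha+\beta+b*a-b'*a'.
  \]
  Let $\underline a=a\wedge a'$ and $\underline b=b\wedge b'$. Then
  $-(\alpha+\beta)\le\xi^-+(b*a-\underline b*\underline a)$, and the right-hand side
  is a positive measure. Since $\alpha$ and $\beta$ are carried by disjoint sets,
  $(\alpha+\beta)^-=\alpha^-+\beta^-$, and so
  \[
    \abs{\alpha^-}+\abs{\beta^-}
    \le\abs{\xi^-}+\abs a\abs b-\abs{\underline a}\abs{\underline b}.
  \]
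  Set $q_+=1-\abs a$, $q_-=1-\abs b$, $Q_+=1-\abs{\underline a}$ and
  $Q_-=1-\abs{\underline b}$. Then $\abs{\alpha^-}=Q_+-q_+$ and
  $\abs{\beta^-}=Q_--q_-$, and the last display becomes \eqref{e:QQ}. As before,
  $\abs{\alpha^-}Q_-\le\abs{\xi^-}$, and by symmetry
  $\abs{\alpha^+}Q_-\le\abs{\xi^+}$. Since $\norm\beta\le Q_-$, this proves
  \eqref{e:rw}.

  For existence, start from $a_0=b_0=0$ and define
  \[
    a_{n+1}=\Ind_S(\mu+b_n*a_n),\qquad b_{n+1}=\Ind_{G\setminus S}(\mu+b_n*a_n).
  \]
  By induction, both sequences are increasing. If $\abs{a_n},\abs{b_n}\le1$, then
  $\abs{a_{n+1}}=\abs\mu+\abs{a_n}\abs{b_n}-\abs{b_{n+1}}\le1$, and similarly
  $\abs{b_{n+1}}\le1$. The sequences therefore converge in total variation to an
  $S$-pair with $a+b=\mu+b*a$, as required.

  Finally, suppose that two distinct $S$-pairs factorise $\delta-\mu$. By
  \eqref{e:rw}, either $a=a'$ or $b=b'$. The two cases are symmetric, so assume that
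  $a=a'$. Then $\beta\ne0$ and $\beta=\beta*a$. Choose $f\in C_c(G)$ with
  $\int f\,\diff\beta>0$, and let $h(y)=\int f(xy)\,\beta(\diff x)$. This function is
  continuous, vanishes at infinity and satisfies $h(y)=\int h(uy)\,a(\diff u)$. Its
  maximum is positive, and the set $Z$ where it is attained is compact and non-empty.
  Taking $y\in Z$, we see that $a$ is a probability measure carried by
  $N=\{u\in G:uZ\subset Z\}$. Now $N$ is a closed subsemigroup of $G$ contained in
  the compact set $ZZ^{-1}$, and so it is a compact subgroup. Its Haar probability
  measure $\omega$ satisfies $(\delta-a)*\omega=0$. Hence $\mu*\omega=\omega$, and
  $\mu(N)=(\mu*\omega)(N)=1$. This is the case excluded in the statement.
\end{proof}

\end{document}
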